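\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\edc}{\operatorname{edc}}
\newcommand{\gt}[1]{\langle #1\rangle}

\begin{document}

\title[The cost of symmetry]{Permanent v. determinant: the cost of symmetry for permanents of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\epsilon>0$ there are coordinate subspaces of the $m\times m$ matrices, containing a fixed positive proportion of the entries, on which the permanent has a determinantal representation of size $2^{\epsilon m}$, while every representation respecting row and column scalings has size at least $2^{(1-\epsilon)m}$. Hence no polynomial bounds equivariant determinantal complexity in terms of determinantal complexity for these permanents. We also show that the scalings alone make Grenet's representation of the full permanent optimal. Whether the full permanent has subexponential determinantal complexity is not decided here.
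\end{abstract}

\maketitle

\section{Introduction}

A \emph{determinantal representation} of size $n$ of a complex polynomial $P$ is an $n\times n$ matrix $\tilde A$ of affine linear functions with $\det\tilde A=P$. The least possible size is denoted $\dc(P)$. Valiant \cite{Val} proved that a formula of size $s$ yields a representation of size $O(s)$, and he conjectured that no polynomial in $m$ bounds $\dc(\perm_m)$, where
\[
\perm_m(y)=\sum_{\sigma\in\mathfrak S_m}y^1_{\sigma(1)}\cdots y^m_{\sigma(m)}.
\]
For two decades the best lower bound was the quadratic one of Mignon and Ressayre \cite{MR}. In 2026 OpenAI obtained a cubic bound \cite{OAI}, and then Anthropic and OpenAI announced superpolynomial lower bounds for general circuits; see \cite{Raz} for an account. These bounds are at most quasi-polynomial. In the other direction, Grenet \cite{Gre} gave a representation of size $2^m-1$, which is optimal for $m=3$ \cite{ABV} and $m=4$ \cite{She}.

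Exponential lower bounds are known when symmetry is imposed.

\begin{definition}[\cite{LR}]
Let $H$ be a group of linear substitutions preserving $P$ up to scalars. A representation $\tilde A$ \emph{respects} $H$ if for each $h\in H$ there are invertible matrices $U,V$ such that $\tilde A(h\cdot y)$ is identically equal to $U\tilde A(y)V^{-1}$ or to $U\tilde A(y)^TV^{-1}$. Let $\dc_H(P)$ be the least size of such a representation. When $H$ is the group of all such substitutions, write $\edc(P)$.
\end{definition}

Landsberg and Ressayre \cite{LR} showed that $\edc(\perm_m)=\binom{2m}m-1$. They asked whether $\edc(\perm_m)$ is bounded by a polynomial in $\dc(\perm_m)$, which amounts to asking whether $\dc(\perm_m)=2^{\Omega(m)}$. The recent lower bounds do not answer this. Symmetry is known to be expensive for regular representations of the determinant \cite{LR,IL}, but the determinant is an easy polynomial.

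This article gives a negative answer for permanents of dense matrices with prescribed zeros. For a bipartite graph $G\subseteq[m]\times[m]$, let $\perm_G$ be obtained from $\perm_m$ by setting $y^i_j=0$ for $(i,j)\notin G$. The torus $T=(\BC^*)^{2m}$ acts by scaling rows and columns, and preserves every $\perm_G$ up to scalars. The method falls short of the complete graph, for the reason given in Remark~\ref{gap}.

\section{Results}

Logarithms are to base $2$.

\subsection{Main Theorem}

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\delta>0$ such that, for all large $m$, some $G\subseteq[m]\times[m]$ of minimum degree at least $\delta m$ satisfies
\[
\dc(\perm_G)\le 2^{\epsilon m}\qquad\text{and}\qquad
\edc(\perm_G)\ge\dc_T(\perm_G)\ge 2^{(1-\epsilon)m}.
\]
Moreover $\perm_{\lfloor\delta m\rfloor}$ is a specialization of $\perm_G$.
\end{theorem}

The last assertion makes these families $\mathbf{VNP}$-complete. Since $\dc_T(\perm_G)\le 2^m-1$ for every $G$, they are almost as hard for $T$-equivariant representations as the full permanent.

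\begin{corollary}
For every polynomial $e$ there is a $\mathbf{VNP}$-complete family $(\perm_{G_m})$, with $G_m$ of minimum degree $\Omega(m)$, such that $\edc(\perm_{G_m})>e(\dc(\perm_{G_m}))$ for all large $m$.
\end{corollary}

\subsection{Grenet's formula and the torus}

In \cite{LR}, Grenet's representation is shown to be optimal among those respecting all permutations and scalings on one side. With scalings on both sides, no permutations are needed.

\begin{theorem}\label{grenet}
Let $m\ge3$. Then $\dc_T(\perm_m)=2^m-1$. For every subtorus $S\subseteq T$,
\[
\dc_S(\perm_m)\ge \frac{2^{\dim S-m}}{m+1}.
\]
\end{theorem}

\subsection{Small representations without symmetry}

\begin{theorem}\label{upper}
There is an absolute constant $C$ with the following property. Let $r\ge2$ be a power of two, $k=2^r$, $m\ge k^{10}$, $b=\lceil m/k\rceil$ and $\Delta\ge1$. Suppose the rows of $G$ are partitioned into $k$ blocks of size at most $b$, and each block is adjacent to at most $\Delta b$ columns. Then $\perm_G$ has a formula, and a determinantal representation, of size at most
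\[
2^{\,Cm\log(2\Delta)/(\log k)^{1/9}}.
\]
\end{theorem}

\begin{remark}\label{gap}
The complete graph requires $\Delta$ to be about $k$, and then the bound is useless. If the exponent $1/9$ could be replaced by any number greater than $1$, we would obtain $\dc(\perm_m)=2^{o(m)}$, and the question of \cite{LR} would have a negative answer.
\end{remark}

\begin{question}
Does Theorem~\ref{main} hold with $\delta$ independent of $\epsilon$?
\end{question}

\subsection{Overview}

In \S\ref{prelim} the equivariant lower bounds are reduced to counting perfect matchings, and the counting is done in \S\ref{lower}. In \S\ref{networks} we decompose the tensor of a complete graph into pieces that have small cuts. Theorem~\ref{upper} and Theorem~\ref{main} are deduced in \S\ref{final}.

\subsection{Sources of the ideas}

The use of von zur Gathen's lemma to normalize an equivariant representation comes from \cite{LR}, and the counting resembles the monotone lower bound of Jerrum and Snir \cite{JS}. All the savings in Theorem~\ref{upper} come from Hrube\v s's sum-of-squares identity \cite{Hru}. Its iteration over a cube is a dual form of the arguments on metric type of Enflo \cite{Enf} and of Bourgain, Milman and Wolfson \cite{BMW}. Loads are equalized by the two-step routing of Valiant and Brebner \cite{VB}. Permanents have been related to graph tensors before, for instance in \cite{BCK}.

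Proposition~\ref{cube} applies to any tensor network with balanced loads, so it conflicts with algebraic analogs of the exponential time hypothesis. No priority is claimed for that phenomenon, or for its consequences for sparse matrices. Graph tensors are under intense study, and related recent bounds appear in \cite{WCLG,ALPPW}.

\section{Preliminaries on symmetries}\label{prelim}

\subsection{Regularity}

Let $P$ be homogeneous of positive degree. A representation of size $n$ is \emph{regular} if $\tilde A(0)$ has rank $n-1$. Write $\operatorname{Sing}P$ for the common zero set of $P$ and its first partial derivatives.

\begin{lemma}[\cite{vzG}; see also {\cite[\S3.3]{LR}}]\label{vzg}
If $\operatorname{Sing}P$ has codimension at least $5$, then all determinantal representations of $P$ are regular. This applies to $P=\perm_m$ for $m\ge3$.
\end{lemma}

A bounded number of full rows and columns guarantees the same hypothesis.

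\begin{lemma}\label{hubs}
Suppose $G$ contains the diagonal, and that there are $160$ indices $a$ for which $G$ contains all of row $a$ and all of column $a$. Then $\operatorname{Sing}\perm_G$ has codimension at least $5$ in $\BC^G$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a set $B$ of four edges such that $\operatorname{Sing}\perm_G$ projects dominantly to $\BC^{G\setminus B}$. Let $\mathcal P$ be the set of pairs $(R,C)$ that occur as the row set and column set of a matching contained in $B$. It has at most $16$ elements, one of which is $(\emptyset,\emptyset)$. Let $p_{R,C}$ be the sum of the monomials of the corresponding matchings in $B$. Then
\[
\perm_G=\sum_{(R,C)\in\mathcal P}c_{R,C}(y_{G\setminus B})\,p_{R,C}(y_B),\qquad p_{\emptyset,\emptyset}=1.
\]
Consider the coefficient vectors $c\in\BC^{\mathcal P}$ for which $\sum c_{R,C}p_{R,C}$ has a singular zero. They form a constructible set. This set meets each line parallel to the $c_{\emptyset,\emptyset}$-axis in finitely many points, because a complex polynomial has finitely many critical values. It is therefore contained in a hypersurface, and we obtain a contradiction once we show that $c:\BC^{G\setminus B}\to\BC^{\mathcal P}$ is surjective.

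Let $I$ consist of all row and column indices of edges of $B$, together with one further index $i_0$. Thus $|I|\le9$. For $(R,C)\in\mathcal P$ choose a set $J_{R,C}$ of $j=|I|-|R|$ full indices outside $I$, with these sets pairwise disjoint. This is possible because $16\cdot9+9\le160$. Let $(\zeta_a)_{a\in J_{R,C}}$ list the $j$-th roots of unity, and let $\tau_{R,C}\in\BC$ be arbitrary. For $a\in J_{R,C}$ put
\[
y^i_a=1\quad(i\in I\setminus R),\qquad y^a_i=\tau_{R,C}\zeta_a\quad(i\in I\setminus C).
\]
Put $y^i_i=1$ for $i\notin I$, and set all other variables outside $B$ to zero.

In a perfect matching of nonzero weight, an index $a\in J_{R,C}$ is either matched to itself, or has both its row and its column matched into $I$. Fix the $u$ rows and the $u$ columns of $I$ that are matched with $J_{R,C}$. The sum over all ways of doing so is $(u!)^2\tau_{R,C}^u\,e_u(\zeta)$, where $e_u$ is the elementary symmetric polynomial. This vanishes unless $u=0$ or $u=j$.

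When $u=j$, all of $I\setminus R$ and $I\setminus C$ is used, including row $i_0$. That row is matched exactly once, and has no nonzero entry in the columns $I$. So exactly one of the sets $J_{R,C}$ has $u=j$, and the rows $R$ are then matched to the columns $C$ inside $B$. Consequently $c_{R,C}=\pm(j!)^2\tau_{R,C}^j$, and $c$ is surjective.
\end{proof}

\subsection{Weights}

For $R,C\subseteq[m]$, let $\chi_{R,C}$ be the character of $T$ given by the product of the row scalars in $R$ and the column scalars in $C$. View a perfect matching as a bijection $\sigma$ from rows to columns.

\begin{lemma}\label{weights}
Let $m\ge2$, and let $\tilde A$ be a regular representation of $\perm_G\ne0$ of size $n$ that respects a subtorus $S\subseteq T$. There is a set $\Omega$ of at most $n-1$ characters of $S$ with the following property. For each perfect matching $\sigma$ of $G$ and each $1\le d\le m-1$, some set $R$ of $d$ rows satisfies $\chi_{R,\sigma(R)}|_S\in\Omega$.
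\end{lemma}

\begin{proof}
Consider the algebraic group
\[
\Gamma=\{(t,U,V)\in S\times \mathrm{GL}_n\times \mathrm{GL}_n:\ \tilde A(t\cdot y)=U\tilde A(y)V^{-1}\text{ for all }y\}.
\]
Every element of $S$ is a square, and the square of a symmetry is realized without transposition. Hence $\Gamma\to S$ is surjective, and so some maximal torus $\tilde S$ of $\Gamma^\circ$ maps onto $S$ \cite[11.14]{Bor}. In particular, distinct characters of $S$ remain distinct on $\tilde S$.

The matrix $\tilde A(0)$ is a map of $\tilde S$-modules of rank $n-1$. In suitable bases of weight vectors, indexed by $0,\dots,n-1$, we have
\[
\tilde A=\begin{pmatrix}a&\beta\\ \gamma&\mathrm{Id}+D\end{pmatrix},
\]
where $a,\beta,\gamma,D$ are linear in $y$. There are characters $\lambda_p,\mu_q$ of $\tilde S$ such that entry $(p,q)$ has weight $\lambda_p-\mu_q$, and $\lambda_p=\mu_p$ for $p\ge1$. As power series,
\[
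\det\tilde A=\det(\mathrm{Id}+D)\,\bigl(a-\beta(\mathrm{Id}+D)^{-1}\gamma\bigr).
\]
The first factor has constant term $1$. Comparing terms of lowest degree shows that $\perm_G$ is a nonzero multiple of
\[
\beta D^{m-2}\gamma=\sum_{p=1}^{n-1}(\beta D^{d-1})_p\,(D^{m-d-1}\gamma)_p .
\]
The polynomial $(\beta D^{d-1})_p$ has degree $d$ and weight $\lambda_0-\lambda_p$. For some $p$ it contains a divisor of the monomial of $\sigma$, and such a divisor has weight $\chi_{R,\sigma(R)}$ with $|R|=d$. Take for $\Omega$ the characters of $S$ that pull back to one of the $\lambda_0-\lambda_p$.
\end{proof}

\section{Proofs of the lower bounds}\label{lower}

\begin{proof}[Proof of Theorem~\ref{grenet}]
By Lemma~\ref{vzg} we may apply Lemma~\ref{weights}. If $|R|=|C|=d$, the proportion of permutations with $\sigma(R)=C$ is $1/\binom md$.

For $S=T$, the character $\chi_{R,C}$ determines $(R,C)$. Thus $\Omega$ contains at least $\binom md$ characters for each $d$, and
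\[
n-1\ge\sum_{d=1}^{m-1}\binom md=2^m-2.
\]
Conversely, Grenet's representation comes from the branching program whose vertices are the sets $C$ of columns, with an arc $C\to C\cup\{j\}$ labelled $y^{|C|+1}_j$ for each $j\notin C$. Giving the vertex $C$ the weight $\chi_{\{1,\dots,|C|\},C}$ shows that it respects $T$.

For general $S$, the vectors $(1_R,1_C)\in\{0,1\}^{2m}$ that restrict to a given character of $S$ lie in an affine subspace of dimension $2m-\dim S$. There are at most $2^{2m-\dim S}$ of them. Taking $d=\lfloor m/2\rfloor$ gives
\[
n\,2^{2m-\dim S}\ge\binom md\ge \frac{2^m}{m+1}.\qedhere
\]
\end{proof}

We now define the graphs of Theorem~\ref{main}. Fix $\Delta\ge3$. By Friedman's theorem \cite{Fri}, for every large even $k$ there is a simple $\Delta$-regular graph on $k$ vertices whose adjacency matrix $M$ has all eigenvalues but the first bounded by $3\sqrt\Delta$ in absolute value.

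Given $m$, let $b_0=\lfloor(m-160)/k\rfloor$ and $m_0=kb_0$. Replace each entry of $M$ by a constant $b_0\times b_0$ block. This gives a bipartite graph $G_0\subseteq[m_0]\times[m_0]$ that is regular of degree $d_0=\Delta b_0$, with second singular value at most $3d_0/\sqrt\Delta$. Add $m-m_0$ full rows and full columns, and call the result $G(\Delta,k,m)$.

\begin{proposition}\label{lowerprop}
For fixed $\Delta$ and $k$, as $m\to\infty$, the graph $G=G(\Delta,k,m)$ satisfies
\[
\dc_T(\perm_G)\ge\Bigl(\frac12+\frac3{\sqrt\Delta}+o(1)\Bigr)^{-m}.
\]
\end{proposition}

\begin{proof}
The regular graph $G_0$ has a perfect matching, which becomes the diagonal after renumbering its columns. By Lemmas~\ref{hubs} and~\ref{vzg}, all representations of $\perm_G$ are regular. By Lemma~\ref{weights}, it suffices to bound the proportion of perfect matchings with $\sigma(R)=C$, where $|R|=|C|=\lfloor m/2\rfloor$.

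These are the perfect matchings of $G'=G\cap\bigl((R\times C)\cup(R^c\times C^c)\bigr)$. The singular value bound gives, for sets $R_0,C_0\subseteq[m_0]$,
\[
|G_0\cap(R_0\times C_0)|\le\frac{d_0|R_0||C_0|}{m_0}+\frac{3d_0}{\sqrt\Delta}\sqrt{|R_0||C_0|}.
\]
Since $m-m_0=O(1)$, the average row degree of $G'$ is at most
\[
\bar d=d_0\Bigl(\frac12+\frac3{\sqrt\Delta}\Bigr)+O(1).
\]
By Br\'egman's inequality \cite{Bre}, a bipartite graph with positive row degrees $d_i$ has at most $\prod_i(d_i!)^{1/d_i}$ perfect matchings. Stirling's formula gives $(d!)^{1/d}\le d/e+O(\log m)$ for $1\le d\le m$. By the inequality of arithmetic and geometric means, $G'$ has at most $(\bar d/e+O(\log m))^m$ perfect matchings.

The permanent of a doubly stochastic matrix of size $m_0$ is at least $m_0!/m_0^{m_0}$ \cite{Ego,Fal}. So $G_0$, and hence $G$, has at least $(d_0/e)^{m_0}$ perfect matchings. Dividing, and using $d_0=\Theta(m)$ and $m-m_0=O(1)$, proves the proposition.
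\end{proof}

\section{Decompositions of graph tensors}\label{networks}

\subsection{Wires}

Fix a finite set $X$ of \emph{sites}, and consider tensors with one factor for each site. Write $\Phi\le\Psi$ if $\Phi$ is obtained from $\Psi$ by applying a linear map to each factor. In $\Phi\otimes\Psi$, the factors at the same site are multiplied together.

A \emph{wire} of weight $u\in\mathbb N$ between two sites is the tensor $\sum_{i=1}^{2^u}e_i\otimes e_i$ on these sites, with one-dimensional factors elsewhere. For a function $w$ from unordered pairs of sites to $\mathbb N$, let $\gt w$ be the product of the corresponding wires. Then $\gt w\otimes\gt{w'}=\gt{w+w'}$, and $\gt w\le\gt{w'}$ whenever $w\le w'$.

A wire between $x$ and $y$ can be \emph{routed} through $z$: it is obtained from wires of the same weight on $\{x,z\}$ and $\{z,y\}$ by contracting at $z$.

We say that $\Phi$ \emph{splits into $N$ terms} with weights in a set $\mathcal W$ if $\Phi$ is a sum of at most $N$ tensors $\Phi_i$, each satisfying $\Phi_i\le\gt{w_i}$ for some $w_i\in\mathcal W$. Splittings can be composed and tensored, and in both cases the numbers of terms multiply.

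\subsection{Two crossing wires}

\begin{theorem}[Hrube\v s \cite{Hru}]\label{hrubes}
For every $q$ there are $s=O(q^{1.62})$ complex bilinear forms $f_1,\dots,f_s$ on $\BC^q\times\BC^q$ such that
\[
\Bigl(\sum_i x_i^2\Bigr)\Bigl(\sum_j y_j^2\Bigr)=\sum_{l=1}^s f_l(x,y)^2.
\]
\end{theorem}

Polarizing in $x$ and in $y$ gives, for $v_1,\dots,v_4\in\BC^q$,
\begin{equation}\label{cross}
2\,(v_1\cdot v_3)(v_2\cdot v_4)=\sum_l f_l(v_1,v_2)f_l(v_3,v_4)+\sum_l f_l(v_1,v_4)f_l(v_3,v_2).
\end{equation}
Place sites $1,2,3,4$ around a square and take $q=2^u$. Then $s\le2^{u'}$ for an integer $u'=1.62u+O(1)$. Up to the factor $2$, the left side of \eqref{cross} consists of wires of weight $u$ on the two diagonals.

The first sum on the right is obtained from wires of weight $u$ on the sides $12$ and $34$, together with one \emph{inner} wire of weight $u'$ carrying the index $l$. The inner wire may be put on $14$, by evaluating the forms $f_l$ at sites $1$ and $4$. It may equally be put on $23$, by evaluating them at sites $2$ and $3$. The same description holds for the second sum, with the two pairs of opposite sides exchanged.

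\begin{lemma}\label{square}
There is an absolute constant $B$ such that wires of weights $w_1,w_2$ on the diagonals of a square split into $2^{1000}$ terms, each supported on the four sides with weights $z_1,\dots,z_4$ satisfying
\[
z_1^2+\dots+z_4^2\le1.7\,(w_1^2+w_2^2)+B.
\]
\end{lemma}

Routing alone would give the constant $2$ in place of $1.7$.

\begin{proof}
Assume $w_1\ge w_2$, and put $\mu=(w_1+w_2)/2$ and $\nu=(w_1-w_2)/2$. Route half of the excess $w_1-w_2$ around each side of the square. This puts weight at most $\nu+1$ on each of the four sides.

What remains is obtained from $p=1000$ pairs of diagonal wires of weight $u=\lceil w_2/p\rceil$. Apply \eqref{cross} to each pair and expand the product into $2^p$ terms. Consider a term in which the first sum was chosen $h=\theta p$ times. Distribute its inner wires of each kind as evenly as possible between the two available sides.

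Each of the sides $12$ and $34$ then has weight at most
\[
\nu+1+hu+\Bigl\lceil\frac{p-h}2\Bigr\rceil u'\le\nu+(0.811+0.19\,\theta)w_2+O(1).
\]
The other two sides satisfy the same bound with $1-\theta$ in place of $\theta$. Omit the $O(1)$ terms for the moment. The sum of the four squares is convex in $\theta$, so it is at most
\begin{align*}
2(\nu+1.001w_2)^2+2(\nu+0.811w_2)^2
&\le2(1.001\mu)^2+2(0.811\mu+0.189\nu)^2\\
&\le(1.001^2+0.811^2+0.189^2)\cdot2(\mu^2+\nu^2)\\
&\le1.696\,(w_1^2+w_2^2).
\end{align*}
Restoring the $O(1)$ terms adds $O(w_1+1)$, which is at most $0.004\,w_1^2+B$.
\end{proof}

\subsection{From the complete graph to the cube}

Let $r=2^j$ with $j\ge1$, and let $X=\BF_2^r$ and $k=|X|$. The \emph{direction} of a pair $\{x,y\}$ is $x+y$. The edges of the cube are the pairs whose direction is a standard basis vector.

\begin{proposition}\label{cube}
Let $w$ be an integer with $w\ge\sqrt r$. The tensor with a wire of weight $w$ on every pair of sites splits into $2^{250rk^2}$ terms, each supported on the edges of the cube and of total weight $O(k^2w\,r^{0.883})$.
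\end{proposition}

\begin{proof}
A \emph{layer} of direction $a\ne0$ is an assignment of weights to the $k/2$ pairs of direction $a$. The given tensor is a product of $k-1$ layers, which we treat separately.

Suppose $a=a'+a''$, where $a'$ and $a''$ are nonzero and have disjoint supports. The cosets of their span are $k/4$ disjoint squares. The diagonals of these squares are exactly the pairs of direction $a$, and their sides have directions $a'$ and $a''$. Apply Lemma~\ref{square} to every square. This splits a layer of direction $a$ into $2^{250k}$ terms, each consisting of one layer of direction $a'$ and one of direction $a''$.

Start from a single layer and perform $j$ rounds. After $i$ rounds, each term has at most $2^i$ layers, and the direction of each is supported in a dyadic interval of $r/2^i$ coordinates. In the next round, decompose each direction according to the two halves of its interval and split as above. If one of the two parts is zero, leave the layer unchanged.

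Along any branch of this process, let $\Sigma_i$ be the sum of the squares of all weights after $i$ rounds. Then
\[
\Sigma_0=\frac k2w^2,\qquad \Sigma_{i+1}\le1.7\,\Sigma_i+2^i\,\frac k4B.
\]
Since $2^j=r\le w^2$, it follows that
\[
\Sigma_j\le1.7^j\,\frac k2w^2+2^jkB=O(1.7^jkw^2).
\]
All directions are now basis vectors, so at most $rk/2$ pairs carry weight. By the Cauchy--Schwarz inequality the total weight is $O(kw\sqrt{r\,1.7^j})$. This is $O(kw\,r^{0.883})$, because $(1+\log1.7)/2<0.883$.

Fewer than $r$ layers are split along a branch, so there are at most $2^{250rk}$ terms. Taking the product over the $k-1$ initial layers finishes the proof.
\end{proof}

\begin{corollary}\label{cut}
Let $t$ be a weight function on $X$ with $\sum_yt_{xy}\le\ell$ for every site $x$. Then $\gt t$ is a sum of at most
\[
2^{\,O(k\ell\,r^{-1/9}+k^3)}
\]
tensors, each of which factors as a product over the parts of some partition of $X$ into $r$ sets of size $k/r$.
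\end{corollary}

\begin{proof}
Replace the wire on $\{x,y\}$ by $k$ wires of weight $\lceil t_{xy}/k\rceil$, and route one of them through each site $z$. For $z\in\{x,y\}$ the wire stays where it is. A pair $\{x,z\}$ receives weight at most $\ell/k+k$ from the wires that end at $x$ and pass through $z$, and at most as much with $x$ and $z$ exchanged. So Proposition~\ref{cube} applies with $w=\lceil2\ell/k\rceil+2k$.

In each resulting term, choose the $j=\log r$ coordinate directions of least total weight. Together they carry weight
\[
W=O(k^2w\,r^{-0.117}\log r)=O(k\ell\,r^{-1/9}+k^3).
\]
Expand the wires in these directions as a sum over their $2^W$ labelings. The remaining wires join only sites that agree in the $j$ chosen coordinates. Each summand is therefore a product over $2^j=r$ subcubes of equal size. This property is preserved by linear maps at the sites. Finally, $rk^2\le k^3$.
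\end{proof}

\section{Proofs of the upper bound and the main theorem}\label{final}

\begin{proof}[Proof of Theorem~\ref{upper}]
Index the row blocks $I_x$ by $x\in X=\BF_2^r$, and let $N_x$ be the set of columns adjacent to $I_x$. Sort the columns by the number of sets $N_x$ that contain them, and deal them cyclically into $k$ blocks $J_z$, $z\in X$. Then $|J_z|\le b$. The numbers $\sum_x|N_x\cap J_z|$ differ from one another by at most $k$, and their average is at most $\Delta b$. So each of them is at most $\Delta b+k\le2\Delta b$.

Write $P_x(C)$ for the permanent of the submatrix with rows $I_x$ and columns $C$, with zeros outside $G$. Grouping the perfect matchings according to the sets $S_{xz}=\sigma(I_x)\cap J_z$ gives
\begin{equation}\label{blocks}
\perm_G=\sum_{\nu}\ \sum_{(S_{xz})}\ \prod_xP_x\Bigl(\bigcup_zS_{xz}\Bigr)\ \prod_z\mathbf 1\bigl[(S_{xz})_x\text{ partitions }J_z\bigr].
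\end{equation}
Here $\nu$ runs over the integer matrices with $0\le\nu_{xz}\le|N_x\cap J_z|$, row sums $|I_x|$ and column sums $|J_z|$. There are at most $(m+1)^{k^2}$ of them. For fixed $\nu$, the sets $S_{xz}$ run independently over the subsets of $N_x\cap J_z$ of size $\nu_{xz}$.

Fix $\nu$. The label $S_{xz}$ fits on a wire between $x$ and $z$ of weight
\[
\Bigl\lceil\log\binom{|N_x\cap J_z|}{\nu_{xz}}\Bigr\rceil,
\]
and no wire is needed if $x=z$. By Vandermonde's identity, the product of these binomial coefficients along a row or a column of $\nu$ is at most $\binom Aa$ for some $A\le2\Delta b$ and $a\le b$. This is at most $(2e\Delta)^b$. Hence the total weight at each site is at most
\[
\ell=2b\log(2e\Delta)+2k .
\]
The inner sum in \eqref{blocks} is obtained from the resulting tensor $\gt t$ by applying a linear map at each site $x$. This map combines the two factors of \eqref{blocks} indexed by $x$, sums over $S_{xx}$, and sends unused labels to zero. It takes values in
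\[
L_x=\operatorname{span}\{P_x(C):C\subseteq N_x,\ |C|=|I_x|\},
\]
and this spanning set has at most $(2e\Delta)^b$ elements.

Apply Corollary~\ref{cut} and sum over $\nu$. Since $m\ge k^{10}$, both $k^3$ and $k^2\log(m+1)$ are $O(\sqrt m)$. We find that $\perm_G$ is a sum of at most
\[
2^{\,O(m\log(2\Delta)\,r^{-1/9})}
\]
products $F_1\cdots F_r$, where each $F_i$ lies in the product of $k/r$ of the spaces $L_x$.

Such an $F_i$ is a linear combination of at most $(2e\Delta)^{bk/r}$ products of $k/r$ permanents of size at most $b$. Each of these permanents has a formula of size $O(b^22^b)$ by Ryser's identity \cite{Rys}. As $bk\le2m$ and $k\ge r$, the formula size of $F_i$ is $2^{O(m\log(2\Delta)/r)}$. This proves the bound for formulas. The bound for determinantal representations follows from \cite{Val}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\epsilon<1$. Choose an integer $\Delta\ge3$ with
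\[
\frac12+\frac3{\sqrt\Delta}<2^{-(1-\epsilon)}.
\]
Then choose $k=2^r$, with $r$ a power of two, so large that the matrix $M$ of \S\ref{lower} exists and $C\log(2\Delta+2)\,r^{-1/9}<\epsilon/2$. Let $G=G(\Delta,k,m)$ and $\delta=1/(2k)$. For large $m$, the lower bound is Proposition~\ref{lowerprop}.

For the upper bound, enumerate the edges of a perfect matching that meet the $m-m_0\le160+k$ full rows and full columns. There are $m^{O(k)}$ choices. Each choice contributes a monomial times the permanent of a square submatrix of $G_0$ of size $m'=m-O(k)$.

Order the rows of this submatrix by their original blocks and cut them into $k$ consecutive groups of nearly equal size. Each group meets at most three of the original blocks, and all but $O(k)$ of its rows lie in a single one. Enumerate in addition the partners of these $O(k^2)$ exceptional rows, and then the partners of $O(k^3)$ further rows, chosen so that all groups end up with the same size $b$. This multiplies the number of choices by $m^{O(k^3)}$. It leaves a permanent of size $kb=m-O(k^3)$ in which each row block is adjacent to at most $\Delta b_0\le(\Delta+1)b$ columns.

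By Theorem~\ref{upper}, each such permanent has a formula of size at most $2^{\epsilon m/2}$. Summing polynomially many of these formulas and applying \cite{Val} gives $\dc(\perm_G)\le2^{\epsilon m}$ for large $m$.

The minimum degree of $G$ is at least $\Delta b_0\ge\delta m$. Finally, the support of $M$ contains a permutation matrix, so $G$ contains a spanning disjoint union of complete bipartite graphs, one of which has $b_0\ge\delta m$ rows. Keep the variables of a square submatrix of size $\lfloor\delta m\rfloor$ in that one. Set the variables of a perfect matching of the remaining rows and columns to $1$, and all others to $0$. This specializes $\perm_G$ to $\perm_{\lfloor\delta m\rfloor}$.
\end{proof}

\end{document}
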